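\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{Defi}[equation]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bo}{\mathbf{0}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bdelta}{\boldsymbol{\delta}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\Proof}{\noindent{\sl Proof:} }
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
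\DeclareMathOperator{\Sp}{SS}
\DeclareMathOperator{\sseq}{ss}

\title{Complete complexes and Gaussian elimination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Kapranov and Routis proved that blowing up the rank loci of the variety of complexes produces a smooth variety with normal crossings boundary, whose points are spectral sequences. We give a short proof of their theorem in its affine, projective and relative forms. The argument is an induction on dimension, driven by one step of Gaussian elimination. It works in every characteristic, and it shows that the limit of a formal family of complexes is the Bockstein spectral sequence of that family.
\end{abstract}

\tableofcontents

\addtocounter{section}{-1}

\section{Introduction}

\paragraph{A. Background and motivation.}
When a family of invertible matrices degenerates, it leaves behind a limiting matrix, a map from the kernel of that matrix to its cokernel, a further map of the same kind, and so forth. Such data, taken up to scalars, are the classical complete collineations \cite{tyrrell}, \cite{laksov}, \cite{thaddeus}. Vainsencher \cite{vainsencher} obtained their parameter space by blowing up the rank loci in the projective space of matrices.

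Kapranov and Routis \cite{KR} recognized a complete collineation as a spectral sequence with two terms on each page, and extended the theory to graded vector spaces $V$ of any length. The space of matrices is then replaced by the Buchsbaum--Eisenbud variety $C(V)$ of all differentials on $V$, which is in general singular and reducible.

Their proof, the only one known to us, has several stages. It computes the normal cones to all the strata, and builds \'etale charts along them in characteristic $0$. It separates incomparable strata with the help of the equations found by De Concini and Strickland \cite{DS}. It then establishes normal crossings, and finally describes each boundary stratum through relative varieties of complexes over smaller strata. In this paper we replace these stages by one change of basis.

\paragraph{B. Summary of results.}
Let $V$ be a finite-dimensional graded vector space over an algebraically closed field. Starting from the projectivization $\PP C(V)$, blow up the closures of the non-maximal strata in order of increasing total rank, and call the result $\ol{\PP C}(V)$. We prove the following.
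\begin{enumerate}
\item[(1)] Every center is smooth, and $\ol{\PP C}(V)$ is a smooth projective variety.
\item[(2)] The union of the maximal strata is open and dense in $\ol{\PP C}(V)$. The boundary is a union of smooth divisors with normal crossings, one for each non-maximal stratum.
\item[(3)] The points of $\ol{\PP C}(V)$ correspond canonically to the spectral sequences which begin with $V$, have nonzero differentials given up to scalars, and end with a page having no two adjacent nonzero terms.
\end{enumerate}
The precise statements are Theorems \ref{thm:blow} and \ref{thm:points}. They include the affine version, the version for graded vector bundles on a smooth variety, and the compactification of each individual stratum. Thus they contain Theorems 6.8, 6.10, 6.11 and 7.3 of \cite{KR}, with no restriction on the characteristic. We use no result of \cite{KR}, and no earlier result on determinantal varieties or varieties of complexes.

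\paragraph{C. Phenomena behind the proof.}
A differential with a matrix entry equal to $1$ splits off a two-dimensional acyclic complex. Because of this, {\em each standard affine chart of $\PP C(V)$ is the product of an affine space and a smaller variety of complexes $C(W)$}. On the other hand, the blowup of the vertex of $C(V)$ is a line bundle over $\PP C(V)$. So the whole tower of blowups for $V$ is, after its first step, locally the product of an affine space and the tower for $W$. This gives (1) and (2). For (3), we attach to a formal family of differentials both its limit in the blowup and its Bockstein spectral sequence. The same charts show that each of the two determines the other. Neither involves a choice, so there is nothing to check on overlaps of charts.

These ingredients have precedents. The splitting is the well-known Gaussian elimination for complexes, see \cite[Lemma 4.2]{barnatan}. Alternating a blowup with row and column operations is a standard way of treating a single matrix: see Hu and Li \cite[\S 3]{HL}, Schober \cite[\S 5]{schober} and, for a recent statement in product form, Doan \cite[\S 3]{doan}. Hu and Li also diagonalize the differentials of a complex over an integral base, one after another, and Faltings \cite{faltings} resolves related matrix equations by blowing up rank loci. Three ideas come from \cite{KR} itself: that varieties of complexes are locally modeled on smaller ones, that the first blowup is a line bundle, and that limits should be computed by the adic spectral sequence. The last is stated there without proof, as motivation. Our contribution is to see that the single-entry charts suffice for the entire theorem, and to make the description of limits into the proof of (3).

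\paragraph{D. Future directions.}
Kapranov and Routis propose an analogous theory for self-dual complexes. To approach it by the present method one would need a version of Proposition \ref{prop:chart} which respects a bilinear form. We do not pursue this here.

\section{The variety of complexes and its strata}

Let $\kk$ be an algebraically closed field. Varieties may be reducible, and closed subsets carry their reduced structure. Let $V=\bigoplus_{i=0}^m V^i$ be a finite-dimensional graded $\kk$-vector space. A {\em differential} on $V$ is an endomorphism $D$ of degree $1$ with $D^2=0$.

\begin{Defi}
The variety of complexes $C(V)\subset\bigoplus_i\Hom(V^{i-1},V^i)$ is the cone defined by the equation $D^2=0$. Its projectivization is denoted $\PP C(V)$.
\end{Defi}

These schemes are reduced \cite{DS}, but we will not need this. The group $GL(V)=\prod GL(V^i)$ acts by $g\cdot D=gDg^{-1}$.

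The {\em rank} of $D$ is the vector $\rk D=\br=(r_1,\dots,r_m)$, where $r_i$ is the rank of $D:V^{i-1}\to V^i$. The cohomology of $D$ has dimensions
\[
h_i(\br)=\dim V^i-r_i-r_{i+1},\qquad i=0,\dots,m,
\]
where $r_0=r_{m+1}=0$. Let $R=R(V)$ be the set of $\br\in\ZZ_{\geq0}^m$ with all $h_i(\br)\geq0$, ordered componentwise. Let $R^{\max}$ be the set of its maximal elements, and put $R^\flat=R-R^{\max}$ and $|\br|=\sum r_i$. For $\br\in R$ set
\[
C^\circ_\br(V)=\{\rk D=\br\},\qquad C_\br(V)=\{\rk D\leq\br\},
\]
and similarly in $\PP C(V)$, where $\br=\bo$ gives the empty set.

In a suitable homogeneous basis, a differential of rank $\br$ is the direct sum of $|\br|$ blocks $a\mapsto b\mapsto0$ and a zero block. So the {\em strata} $C^\circ_\br(V)$, $\br\in R$, are the orbits of $GL(V)$. Scaling some of the blocks to zero shows that $C_\br(V)$ is the closure of $C^\circ_\br(V)$. As in \cite{KR}, a graded space is called {\em sparse} if no two adjacent terms of it are both nonzero.

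\begin{lem}\label{lem:poset}
Let $\bs\in R(V)$, and let $W$ be a graded space with $\dim W^i=h_i(\bs)$.
\begin{enumerate}
\item[(a)] The map $\br\mapsto\br-\bs$ is an isomorphism of posets from $\{\br\in R(V)\mid\br\geq\bs\}$ to $R(W)$. In particular, it matches maximal elements.
\item[(b)] The vector $\bs$ is maximal if and only if $W$ is sparse.
\end{enumerate}
\end{lem}

\Proof (a) The numbers $h_i$ are the same for $(V,\br)$ and for $(W,\br-\bs)$.

(b) By (a), $\bs$ is maximal exactly when $R(W)=\{\bo\}$, that is, when $R(W)$ contains no unit vector. The $i$th unit vector lies in $R(W)$ exactly when $W^{i-1}$ and $W^i$ are both nonzero. \qed

\medskip

If $V$ is instead a graded vector bundle on a smooth variety $X$, these constructions apply fiberwise. They give Zariski locally trivial fibrations $C_X(V)$ and $\PP C_X(V)$ over $X$, with strata labeled by $R$.

\section{Charts by Gaussian elimination}\label{sec:charts}

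Fix a homogeneous basis of the vector space $V$. Choose basis vectors $a\in V^{i-1}$ and $b\in V^i$, and let $\alpha,\beta\in V^*$ be the corresponding coordinates. Then
\[
U=\{D\in C(V)\mid\beta(Da)=1\}
\]
is a standard affine chart of $\PP C(V)$. As $i,a,b$ vary, these charts cover $\PP C(V)$.

Let $W$ be the span of the remaining basis vectors, and let $\eps$ be the differential $a\mapsto b\mapsto0$ on $\kk a\oplus\kk b$. Its rank $\be$ is the $i$th unit vector, and Lemma \ref{lem:poset} applies to $W$ with $\bs=\be$. Put $L=W^i\oplus(W^{i-1})^*$. For $u=(\xi,\eta)\in L$ define $g_u\in GL(V)$ by
\[
g_u(a)=a,\qquad g_u(w)=w-\eta(w)a\quad(w\in W),\qquad g_u(b)=b+\xi,
\]
where $\eta$ is extended by zero to the other degrees. This map is unitriangular for the order $a,W,b$, and $\beta g_u=\beta$.

\begin{prop}\label{prop:chart}
The map $(u,\delta)\mapsto D=g_u\cdot(\eps\oplus\delta)$ is an isomorphism of schemes $L\times C(W)\to U$, and $\rk D=\be+\rk\delta$.
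\end{prop}

\Proof We compute with points over any commutative $\kk$-algebra. Given $D\in C(V)$ and $u=(\xi,\eta)\in L$, put $D'=g_u^{-1}Dg_u$. We claim that the following are equivalent:
\begin{enumerate}
\item[(i)] $Da=b+\xi$ and $\beta D|_W=\eta$;
\item[(ii)] $D'a=b$ and $\beta D'|_W=0$;
\item[(iii)] $D'=\eps\oplus\delta$ for some $\delta\in C(W)$.
\end{enumerate}
The first two are equivalent because $D'a=g_u^{-1}Da$ and $\beta(D'w)=\beta(Dw)-\eta(w)\beta(Da)$. Clearly (iii) implies (ii). Assume (ii). Then $D'b=D'^2a=0$, so $\beta D'=\alpha$, and hence $\alpha D'=\beta D'^2=0$. Thus $D'(W)\subset\Ker\alpha\cap\Ker\beta=W$, which gives (iii).

Condition (i) forces $D\in U$. For $D\in U$ it holds for exactly one $u$, whose coordinates are matrix entries of $D$. So $D\mapsto(u,D'|_W)$ is an inverse morphism. The formula for the rank is clear. \qed

\section{The tower of blowups}\label{sec:blowups}

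\paragraph{A. Reminder on blowups.}
The {\em strict transform} of a closed subset is the closure of the preimage of its part outside the center. We use three general facts, see \cite[Tag 01OF]{stacks} and \cite[Appendix B]{fulton}.
\begin{enumerate}
\item[(B1)] A blowup is a projective morphism and an isomorphism outside the center. The complement of the exceptional divisor is dense.
\item[(B2)] Blowing up commutes with flat base change. Since smooth morphisms are open and preserve reducedness, blowups of closed subsets and strict transforms commute with smooth base change.
\item[(B3)] The blowup of the vertex of an affine cone is the total space of $\Oc(-1)$ over the projectivized cone. The exceptional divisor is the zero section.
\end{enumerate}

\paragraph{B. Construction and main result.}
Let $X$ be smooth, and let $Z$ be either $C_X(V)$ or $\PP C_X(V)$. Write $Z^\circ_\br$ and $Z_\br$ for its strata and their closures. The union $Z^\circ$ of the maximal strata is open, with complement $\bigcup_{\br\in R^\flat}Z_\br$.

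Starting from $Z^{(0)}=Z$ and $Z^{(0)}_\br=Z_\br$, let $Z^{(l+1)}$ be the blowup of $Z^{(l)}$ along
\begin{equation}\label{eq:center}
\bigcup_{\br\in R^\flat,\ |\br|=l}Z^{(l)}_\br .
\end{equation}
Let $Z_\br^{(l+1)}$ be the full preimage of $Z_\br^{(l)}$ if $\br$ occurs in \eqref{eq:center}, and its strict transform otherwise. For $l\geq\max_{\br\in R}|\br|$ the center is empty. We denote the stable values by $\ol Z$ and $\ol Z_\br$, and the projection by $\pi:\ol Z\to Z$. This defines the {\em varieties of complete complexes} $\ol C_X(V)$ and $\ol{\PP C}_X(V)$. We omit $X$ when it is a point. Note that $\PP C^{(1)}_X(V)=\PP C_X(V)$.

\begin{rem}
This is the tower of \cite[Theorem 6.8]{KR}. As indicated in \S\S 6B and 6F there, maximal $\br$ are to be left out of the centers; blowing up an entire component would delete it. Also, \cite{KR} takes the full preimage of any $Z^{(l)}_\br$ contained in the center. This agrees with our rule, since by Corollary \ref{cor:chains} no nonempty $Z^{(l)}_\br$ ever becomes empty.
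\end{rem}

We say that a finite family of closed subvarieties of a smooth variety {\em has normal crossings} if, at each point, the members through that point are cut out by distinct elements of one system of local parameters. Each member is then a smooth divisor, and the complement of their union is dense.

\begin{thm}\label{thm:blow}
\begin{enumerate}
\item[(a)] For each $l$, the varieties $Z_\br^{(l)}$ with $|\br|=l$ are smooth and pairwise disjoint.
\item[(b)] The scheme $\ol Z$ is smooth, and is the disjoint union of the $\ol Z_\br$, $\br\in R^{\max}$. The $\ol Z_\br$, $\br\in R^\flat$, have normal crossings, and the complement of their union is $\pi^{-1}(Z^\circ)$.
\item[(c)] Let $|\br|=l$. The subvarieties $Z^{(l)}_\br\cap Z^{(l)}_\bs$, $\bs<\br$, have normal crossings in $Z_\br^{(l)}$. The complement of their union is the preimage of $Z_\br^\circ$ in $Z_\br^{(l)}$.
\item[(d)] The morphisms $\ol Z\to Z$ and $Z_\br^{(|\br|)}\to Z_\br$ are projective, and are isomorphisms over $Z^\circ$ and $Z^\circ_\br$ respectively. In particular, $\ol{\PP C}(V)$ is a projective variety.
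\end{enumerate}
\end{thm}

\paragraph{C. Inductive step: the tower over a chart.}

\begin{prop}\label{prop:step}
Let $V$ be a graded vector space which is not sparse, and let $l\geq1$.
\begin{enumerate}
\item[(a)] $C^{(l)}(V)$ is the total space of the pullback of $\Oc(-1)$ to $\PP C^{(l)}(V)$. Its zero section is $C^{(l)}_\bo(V)$. For $\br\neq\bo$, the subvariety $C^{(l)}_\br(V)$ is the preimage of $\PP C_\br^{(l)}(V)$.
\item[(b)] Over a chart $U$ of \S\ref{sec:charts} we have
\[
\PP C^{(l)}(V)|_U=L\times C^{(l-1)}(W),\qquad
\PP C^{(l)}_\br(V)|_U=L\times C^{(l-1)}_{\br-\be}(W),
\]
where the last set is understood to be empty unless $\br\geq\be$.
\end{enumerate}
These identifications are compatible with the projections in the towers.
\end{prop}

\Proof For $l=1$, part (a) follows from (B3), because $\bo\in R^\flat$ and each $C_\br(V)$ is a cone. Part (b) is Proposition \ref{prop:chart}.

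Assume both parts for $l$. The center in $C^{(l)}(V)$ is then the preimage of the center in $\PP C^{(l)}(V)$. Over $U$, the latter is the preimage of the center in $C^{(l-1)}(W)$, by Lemma \ref{lem:poset}(a). So (B2) gives all the assertions for $l+1$ except the one about $C_\bo^{(l+1)}(V)$. This is the closure of the part of the new zero section outside the exceptional divisor, which by (B1) is the whole zero section. \qed

\paragraph{D. Proof of Theorem \ref{thm:blow}.}
By construction, each $Z_\bs^{(l)}$ maps into $Z_\bs$. Hence no center meets the preimage of $Z^\circ$. Likewise, the centers used to form $Z^{(l)}$ miss the preimage of the open set $\{|\rk D|\geq l\}$, and for $|\br|=l$ this set meets $Z_\br$ in $Z^\circ_\br$. Now (d) follows from (B1).

Assertions (a)--(c) are local, and are preserved by taking the product with a smooth variety. By (B2) we may therefore assume that $X$ is a point. We use induction on $\dim V$. If $V$ is sparse, then $C(V)$ is a point and $\PP C(V)$ is empty. The case $l=0$ of (a) and (c) is also trivial. So let $V$ be non-sparse and $l\geq1$.

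For each chart $U$, the theorem holds for $C(W)$, since $\dim W=\dim V-2$. By Proposition \ref{prop:step}(b) and Lemma \ref{lem:poset}(a), assertions (a)--(c) for $\PP C(V)$ over $U$ are obtained from those for $C(W)$ by multiplying by $L$ and adding $\be$ to all labels. So they hold for $\PP C(V)$.

By Proposition \ref{prop:step}(a), we pass from $\PP C(V)$ to $C(V)$ by pulling everything back to a line bundle and adjoining the zero section, with label $\bo\in R^\flat$. Pullback preserves smoothness, disjointness and unions. The enlarged families in (b) and (c) have normal crossings, because the zero section is cut out by the fiber coordinate. Their complements are as stated, because the zero section is exactly the locus lying over $D=0$. \qed

\section{Complete complexes as spectral sequences}

\paragraph{A. Spectral sequences.}
Let $V$ be a graded vector space.

\begin{Defi}[\cite{KR}]
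A reduced spectral sequence on $V$ is a list $S=(D^0,\dots,D^q)$, $q\geq0$, in which $D^\nu$ is a differential on $E_\nu$, where $E_0=V$ and $E_{\nu+1}$ is the cohomology of $D^\nu$. One requires that $D^\nu\neq0$ for $\nu\geq1$ and that $E_{q+1}$ be sparse.

The set $\Sp(V)$ consists of such lists, with each of $D^1,\dots,D^q$ taken up to a nonzero scalar. The set $\PP\!\Sp(V)$ is defined in the same way, except that $D^0$ too is nonzero and taken up to a scalar.
\end{Defi}

We record the accumulated ranks of $S$ in the set
\[
T(S)=\{\rk D^0+\dots+\rk D^\nu\mid 0\leq\nu\leq q\}.
\]
By Lemma \ref{lem:poset}, the sets $T(S)$, $S\in\Sp(V)$, are exactly the chains in $R$ which end at a maximal element.

\paragraph{B. Arcs and their limits.}
Put $\Lambda=\kk[[z]]$. By an {\em arc} we mean a $\Lambda$-linear differential $\bD$ on $V[[z]]$ whose rank over $\kk((z))$ lies in $R^{\max}$. The map $\pi$ is proper, and is an isomorphism over the maximal strata. So an arc lifts uniquely to a $\Lambda$-point of $\ol C(V)$. We denote the value of the lift at $z=0$ by $\lim\bD$.

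An arc also has a Bockstein spectral sequence, namely that of the $z$-adic filtration. Its pages are $K_\nu/B_\nu$, where $B_0=0$ and
\[
K_\nu=\{v(0)\mid \bD v=z^\nu w\},\qquad
B_{\nu+1}=\{w(0)\mid \bD v=z^\nu w\},\qquad
d^\nu[v(0)]=[w(0)],
\]
with $v,w$ ranging over $V[[z]]$. Concretely, the theorem on elementary divisors splits $(V[[z]],\bD)$ into one-term complexes $\Lambda$ and two-term complexes $z^n:\Lambda\to\Lambda$. The former survive to every page, and the latter are killed by $d^n$. So the last page has the dimensions of the cohomology over $\kk((z))$, and is sparse by Lemma \ref{lem:poset}(b). Keeping $d^0=\bD(0)$ and the nonzero $d^\nu$, $\nu\geq1$, we obtain an element $\sseq(\bD)\in\Sp(V)$.

The displayed formulas make sense for any differential on $V[[z]]$, and give three rules.
\begin{enumerate}
\item[(S1)] The sequence $(d^\nu)$ is compatible with direct sums.
\item[(S2)] Replacing $\bD$ by $g\cdot\bD$, where $g$ is a $\Lambda$-point of $GL(V)$, transports $(d^\nu)$ by $g(0)$.
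\item[(S3)] Multiplying $\bD$ by a series with lowest term $cz^n$, $c\neq0$, multiplies each $d^\nu$ by $c$ and puts $n$ zero differentials in front.
\end{enumerate}

\paragraph{C. Description of the points.}

\begin{thm}\label{thm:points}
\begin{enumerate}
\item[(a)] There is a unique bijection $\sigma:\ol C(V)(\kk)\to\Sp(V)$ such that $\sigma(\lim\bD)=\sseq(\bD)$ for every arc $\bD$.
\item[(b)] It is $GL(V)$-equivariant, and the initial differential of $\sigma(p)$ is $\pi(p)$. A point $p$ lies in $\ol C_\br(V)$ if and only if $\br\in T(\sigma(p))$.
\item[(c)] It induces a bijection $\ol{\PP C}(V)(\kk)\to\PP\!\Sp(V)$ with the same properties as in (b).
\end{enumerate}
\end{thm}

In particular, a point $D$ of a maximal stratum corresponds to the one-step sequence $(D)$. The theorem also describes the points in the relative case: by (B2), the fibers of $\ol C_X(V)$ and $\ol{\PP C}_X(V)$ over $x\in X(\kk)$ are $\ol C(V_x)$ and $\ol{\PP C}(V_x)$, and by equivariance the description does not depend on a trivialization of $V$. Since every chain in $R$ extends to one ending at a maximal element, we also obtain:

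\begin{cor}\label{cor:chains}
A collection of the subvarieties $\ol Z_\br$ (with $\br\neq\bo$ in the projective case) has a common point if and only if its labels form a chain. In particular, each of them is nonempty. \qed
\end{cor}

\paragraph{D. Proof of Theorem \ref{thm:points}.}

\begin{lem}\label{lem:arcs}
Let $\bD$ and $\bD'$ be arcs.
\begin{enumerate}
\item[(a)] $\lim\bD=\lim\bD'$ if and only if $\sseq(\bD)=\sseq(\bD')$.
\item[(b)] $\lim\bD\in\ol C_\br(V)$ if and only if $\br\in T(\sseq(\bD))$.
\end{enumerate}
\end{lem}

\Proof We use induction on $\dim V$. If $V$ is sparse, the only arc is $0$ and both claims are clear. Otherwise $\bD\neq0$, and we write $\bD=z^n\bD_1$ with $\bD_1(0)\neq0$. The image of $\lim\bD$ in $C^{(1)}(V)\subset C(V)\times\PP C(V)$ is
\begin{equation}\label{eq:first}
p_1=\bigl(\bD(0),[\bD_1(0)]\bigr).
\end{equation}
By (S3), its two entries are the initial differential of $\sseq(\bD)$ and the class of the first nonzero differential of $\sseq(\bD)$. So each of $\lim\bD$ and $\sseq(\bD)$ determines $p_1$, and it is enough to consider arcs with one fixed $p_1$.

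Choose a chart $U$ containing $[\bD_1(0)]$. The bundle $\Oc(-1)$ is trivial over $U$, so by Proposition \ref{prop:step} the parts of $C^{(1)}(V)$ and $\ol C(V)$ over $U$ are $\Aff^1\times L\times C(W)$ and $\Aff^1\times L\times\ol C(W)$. The lift of $\bD$ to the first of these is a $\Lambda$-point $(t,u,\bdelta)$ with
\[
\bD=t\;g_u\cdot(\eps\oplus\bdelta).
\]
Here $t\neq0$, and $\bdelta$ is an arc for $W$ by Lemma \ref{lem:poset}(a). The values $t_0=t(0)$ and $u_0=u(0)$ are coordinates of $p_1$, so they are fixed. We have
\begin{equation}\label{eq:lim}
\lim\bD=(t_0,\,u_0,\,\lim\bdelta).
\end{equation}
Let $\sseq(\bdelta)=(\delta^0,\dots,\delta^q)$. Since $\eps$ is acyclic, the rules (S1)--(S3) give
\begin{equation}\label{eq:ss}
g_{u_0}^{-1}\cdot\sseq(\bD)=
\begin{cases}
\bigl(t_0(\eps\oplus\delta^0),\,\delta^1,\dots,\delta^q\bigr)&\text{if }t_0\neq0,\\[2pt]
\bigl(0,\,\eps\oplus\delta^0,\,\delta^1,\dots,\delta^q\bigr)&\text{if }t_0=0.
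\end{cases}
\end{equation}
In both cases $\sseq(\bD)$ and $\sseq(\bdelta)$ determine each other. Indeed, in the second case $\eps\oplus\delta^0$ is given only up to a scalar, but the summand $\eps$ fixes that scalar. By \eqref{eq:lim}, $\lim\bD$ and $\lim\bdelta$ also determine each other. So (a) for $V$ follows from (a) for $W$.

By \eqref{eq:ss}, the set $T(\sseq(\bD))$ is obtained from $T(\sseq(\bdelta))$ by adding $\be$ to each element, and then adjoining $\bo$ if $t_0=0$. By \eqref{eq:lim} and Proposition \ref{prop:step}, the set of $\br$ with $\lim\bD\in\ol C_\br(V)$ is obtained from the corresponding set for $\bdelta$ by the same rule. This proves (b). \qed

\medskip

Next, both $\lim$ and $\sseq$ are surjective. By Theorem \ref{thm:blow}(b), through any point $p$ of $\ol C(V)$ there is a formal curve not contained in the boundary: take local parameters adapted to the boundary and set them all equal to $z$. Its image in $C(V)$ is an arc with limit $p$. Given $S=(D^0,\dots,D^q)$, split each complex $E_\nu$ as the sum of an acyclic complex $A_\nu$ and a copy of $E_{\nu+1}$ with zero differential. Then $V=A_0\oplus\dots\oplus A_q\oplus E_{q+1}$, and we put
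\[
\bD=D^0|_{A_0}\oplus zD^1|_{A_1}\oplus\dots\oplus z^qD^q|_{A_q}\oplus0 .
\]
This is an arc because $E_{q+1}$ is sparse, and $\sseq(\bD)=S$ by (S1) and (S3).

Thus $\lim$ and $\sseq$ are surjections from the set of arcs, and by Lemma \ref{lem:arcs}(a) they have the same fibers. This proves part (a) of the theorem. Both maps are equivariant, and $\pi(\lim\bD)=\bD(0)=d^0$. Together with Lemma \ref{lem:arcs}(b), this proves part (b).

In part (c) both sets are empty if $V$ is sparse. Otherwise, Proposition \ref{prop:step}(a) identifies $\ol{\PP C}(V)$ with the zero section $\ol C_\bo(V)$, and $\ol{\PP C}_\br(V)$ with $\ol C_\bo(V)\cap\ol C_\br(V)$ for $\br\neq\bo$. By (b), $\sigma$ maps the zero section bijectively onto the set of sequences with $D^0=0$. Deleting this zero differential identifies that set with $\PP\!\Sp(V)$. Equivariance and the description of the $\ol{\PP C}_\br(V)$ are inherited from (b). By \eqref{eq:first}, the class of the new initial differential is the image of the point in $\PP C(V)$. \qed

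\end{document}
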